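\documentclass[twocolumn]{jpsj2}

\title{No intermediate phase in the XY chain with site dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{We prove that the XY chain with Ohmic site dissipation has only two phases, one with finite susceptibility and one with long-range order. If the susceptibility is infinite at some point of the phase diagram, then any increase of both the spatial coupling and the dissipation strength orders the chain. This establishes the single phase boundary seen in Monte Carlo simulations, for all couplings and without a scaling hypothesis. It also shows that arbitrarily weak dissipation orders the whole Berezinskii--Kosterlitz--Thouless phase of the undamped chain. The proof rests on two lower bounds for energy correlations of plane rotors.}

\kword{XY chain, Ohmic dissipation, sharp phase transition, correlation inequalities}

\begin{document}
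\maketitle

Whether a thin wire or a chain of superconducting grains becomes phase coherent at zero temperature depends on its environment as much as on its Josephson couplings. The usual model assigns an XY spin to each grain and attaches it to its own Ohmic bath \cite{Caldeira}. Eliminating the baths leaves a classical model in two dimensions, with couplings that are of short range in space and decay as the inverse square of the imaginary time. This model underlies the theory of the superconductor-to-metal transition in nanowires \cite{SWT}.

Werner, Troyer and Sachdev \cite{WTS} simulated this chain and found a single line of transitions, with exponents close to those of a dissipative $\phi^4$ theory \cite{Pankov}. Later simulations \cite{Sperstad} and bosonization studies \cite{bosonization} support this picture, but we know of no proof that there is only one transition. Infrared bounds \cite{FILS} give order at strong coupling, and Simon-type inequalities \cite{AS,LR} give a finite susceptibility at weak coupling. Between the two there is room for a phase with algebraic correlations.

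For Ising spins such a phase is excluded by a general theorem \cite{ABF}. No equally general theorem can hold for XY spins. Without the baths the chain does have an intermediate Berezinskii--Kosterlitz--Thouless (BKT) phase \cite{FS}, and simulations indicate that BKT behavior survives sufficiently super-Ohmic baths \cite{Sperstad}.

Here we show that Ohmic baths remove the intermediate phase. The action for angles $\theta_{x,\tau}$ on $\mathbb{Z}^2$ is
\begin{align}
\mathcal{S}={}&-K\sum_{x,\tau}\cos(\theta_{x,\tau}-\theta_{x+1,\tau})\nonumber\\
&-\sum_x\sum_{\tau<\tau'}j(\tau'-\tau)\cos(\theta_{x,\tau}-\theta_{x,\tau'}),
\label{action}
\end{align}
where $j(t)=K_\tau\delta_{t,1}+\alpha/t^2$ and $K_\tau\ge0$ is fixed. On a periodic $N_x\times N_\tau$ lattice, $\alpha/t^2$ is replaced by its periodization $\alpha(\pi/N_\tau)^2/\sin^2(\pi t/N_\tau)$. This is the action of Ref.~\citen{WTS}, with $K=K_x$.

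Let $C(u)=\langle\cos(\theta_0-\theta_u)\rangle$, $u=(x,\tau)$, be the infinite-volume correlation function with free boundary conditions, and let $\chi=\sum_uC(u)$. We call the chain \emph{disordered} if $\chi<\infty$. We call it \emph{ordered} if the magnetization per site $m$ satisfies $\liminf\langle|m|^2\rangle>0$ on periodic lattices with $N_x$ even, $N_\tau=N_x^2$ and $N_x\to\infty$.

\medskip\noindent
\textit{Theorem. If $\chi=\infty$ at $(K_0,\alpha_0)$, where $K_0,\alpha_0\ge0$, then the chain is ordered at every $(K_1,\alpha_1)$ with $K_1>K_0$ and $\alpha_1>\alpha_0$.}
\medskip

To see what this says about the phase diagram, let $K_c(\alpha)$ be the threshold for infinite susceptibility and $K_m(\alpha)$ the threshold for order. Both are non-increasing functions of $\alpha$. The theorem gives the second inequality in
\begin{equation}
K_c(\alpha)\le K_m(\alpha)\le K_c(\alpha'),\qquad 0\le\alpha'<\alpha,
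\label{boundary}
\end{equation}
and the first is standard. Hence $K_m=K_c$ wherever $K_c$ is continuous, which is for all but at most countably many $\alpha>0$. More precisely, draw the graph of $K_c$ and fill in any jumps by vertical segments. Every point with $\alpha>0$ below this curve is disordered, and every such point above it is ordered. We shall also find
\begin{equation}
\lim_{\alpha\downarrow0}K_m(\alpha)=K_c(0),
\label{endpoint}
\end{equation}
so the curve ends at the BKT point of the undamped chain.

We begin with the correlation inequalities, and then assume that the theorem fails. An increase of $K$ will force a slow decay of correlations in imaginary time. Slow decay will in turn force a smeared susceptibility to saturate its infrared bound up to a constant. An increase of $\alpha$ will then multiply this susceptibility by an unbounded factor, which is impossible.

Consider first plane rotors on any finite graph, with weight $\exp\sum_eJ_e\cos\theta_e$ and $J_e\ge0$. Write $\theta_{ab}=\theta_a-\theta_b$ and $C(a,b)=\langle\cos\theta_{ab}\rangle$. For four sites $u,v,a,b$, not necessarily distinct, put
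\begin{align*}
E&=\langle\cos\theta_{uv}\cos\theta_{ab}\rangle-C(u,v)C(a,b),\\
I&=\langle\sin\theta_{uv}\sin\theta_{ab}\rangle,\\
P_1&=C(u,a)C(b,v),\qquad P_2=C(u,b)C(a,v),
\end{align*}
and $P=P_1+P_2$. Note that $E=\partial C(u,v)/\partial J_{ab}$.

\medskip\noindent
\textit{Lemma 1. These quantities satisfy}
\begin{gather}
-P_2\le 2I\le P_1,\label{linear}\\
(P_1-P_2)^2\le 2EP,\label{quadratic}\\
4|I|^3\le EP^2.\label{cubic}
\end{gather}

Inequality (\ref{linear}) is known \cite{Dunlop,AS}, and (\ref{quadratic}) is a Cauchy--Schwarz inequality of the kind used by Dunlop and Newman \cite{DN}. We have not found (\ref{cubic}) in the literature. Its proof uses Ginibre's duplicated variables \cite{Ginibre} and a loop decomposition similar to that of Ref.~\citen{vEL}.

\medskip\noindent
\textit{Proof.} For an integer vector $k$ and non-negative integers $n=(n_e)$, define $c(k)=\langle\mathrm{e}^{ik\cdot\theta}\rangle$ and
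\[
\Omega_n(k)=\int d\phi\;\mathrm{e}^{ik\cdot\phi}\prod_e(\cos\phi_e)^{n_e}=\Omega_n(-k),
\]
where $d\phi$ is the normalized uniform measure. Take two copies of the system, $\theta=\phi+\psi$ and $\theta'=\phi-\psi$. Expanding their joint weight $\exp\sum_e2J_e\cos\phi_e\cos\psi_e$ gives
\begin{equation}
c(k)c(k')=[\,\Omega_n(k+k')\,\Omega_n(k-k')\,].
\label{double}
\end{equation}
The bracket is a sum over $n$ with the non-negative weights $Z^{-2}\prod_e(2J_e)^{n_e}/n_e!$, where $Z$ is the partition function. Let $y_i=\Omega_n(k_i)$, with
\begin{align*}
k_1&=\delta_u+\delta_b-\delta_a-\delta_v,\\
k_2&=\delta_u+\delta_a-\delta_b-\delta_v,\\
k_3&=\delta_u+\delta_v-\delta_a-\delta_b.
\end{align*}
By Eq.~(\ref{double}), $c(k_i)=[y_i^2]$, $P_1=[y_1y_3]$, $P_2=[y_2y_3]$ and $C(u,v)C(a,b)=[y_1y_2]$. Therefore
\[
2E=[(y_1-y_2)^2],\qquad 2I=[y_1^2-y_2^2].
\]

We claim that for every $n$ both $(y_1,y_2,y_3)$ and $(y_1^2,y_2^2,y_3^2)$ obey the triangle inequalities. Form the multigraph with $n_e$ copies of each bond $e$, and attach one external leg to each of $u,v,a,b$. Orient each leg outwards or inwards according to its sign in $k_i$. With $|n|=\sum_en_e$, the number $2^{|n|}y_i$ counts the orientations of the bonds that give every site as many incoming as outgoing half-edges.

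If some site has odd degree, all $y_i$ vanish. Otherwise let the degrees be $2d_p$. Each such orientation admits $\prod_pd_p!$ ways of pairing incoming with outgoing half-edges at all sites. Conversely, any pairing of the half-edges splits the graph into closed loops and two paths that join the legs. Each loop can be oriented in two ways. Each path can be oriented in one way if it joins legs of opposite sign, and in none otherwise. Hence
\[
y_1=s_1+s_3,\quad y_2=s_2+s_3,\quad y_3=s_1+s_2,
\]
where $s_1,s_2,s_3\ge0$ collect the pairings whose paths are $(ua)(bv)$, $(ub)(av)$ and $(uv)(ab)$. This proves the claim for the $y_i$.

For the squares, write $\Omega_n(k)^2$ as a double integral over $\phi$ and $\phi'$. The variables $\phi\pm\phi'$ are again independent and uniform, and $2\cos\phi_e\cos\phi'_e=\cos(\phi_e+\phi'_e)+\cos(\phi_e-\phi'_e)$. Thus
\[
\Omega_n(k)^2=2^{-|n|}\sum_{l\le n}\prod_e\binom{n_e}{l_e}\,\Omega_{n-l}(0)\,\Omega_l(k).
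\]
The coefficients of $\Omega_l(k)$ are non-negative and independent of $k$, so the $y_i^2$ inherit the triangle inequalities.

Now $y_1^2-y_2^2\le y_3^2$ and $|y_1-y_3|\le y_2$ give
\[
2(y_1^2-y_2^2)\le y_1^2-y_2^2+y_3^2\le2y_1y_3 .
\]
This yields the upper bound in (\ref{linear}), and exchanging $a$ and $b$ yields the lower one. Next, $P_1-P_2=[y_3(y_1-y_2)]$ and $[y_3^2]\le[y_3(y_1+y_2)]=P$, so (\ref{quadratic}) follows from the Cauchy--Schwarz inequality. Finally, $|y_1^2-y_2^2|\le y_3^2$ implies
\[
|y_1^2-y_2^2|^3\le(y_1-y_2)^2\,\{y_3(y_1+y_2)\}^2 .
\]
Taking cube roots and using H\"older's inequality gives $2|I|\le(2E)^{1/3}P^{2/3}$, which is (\ref{cubic}). $\square$
\medskip

We now return to the chain and collect some standard facts. Every $c(k)$ increases with the couplings \cite{Ginibre}. All correlations in free boxes therefore converge to translation-invariant limits, for which Lemma 1 still holds.

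The function $C(x,\tau)$ is non-increasing in $|x|$ and in $|\tau|$, by the argument of Messager and Miracle-Sol\'e \cite{MMS}. Indeed, let $R$ be the reflection in a line between two rows or two columns, and put $\theta_u=\phi_u+\psi_u$ and $\theta_{Ru}=\phi_u-\psi_u$ for $u$ on one side. Since $J_{uv}\ge J_{u,Rv}$, minus the action is, up to a constant, a polynomial in $\cos\phi_{uv}$, $\cos\psi_u$ and $\sin\psi_u$ with non-negative coefficients. All monomials have non-negative integrals, so
\[
C(u,v)-C(u,Rv)=2\langle\cos\phi_{uv}\sin\psi_u\sin\psi_v\rangle\ge0 .
\]

For a summable function $f$, let $D_f=\sum_af_a\,\partial/\partial\theta_a$ and $W=\sum_{\{a,b\}}J_{ab}(f_a-f_b)\sin\theta_{ab}$. Integration by parts gives the Ward identity $\langle D_fF\rangle=\langle FW\rangle$. The choices $F=\sin\theta_{uv}$ and $F=W$ yield
\begin{align}
(f_u-f_v)C(u,v)&=\sum_{\{a,b\}}J_{ab}(f_a-f_b)\,I,\label{ward}\\
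\langle W^2\rangle&=\sum_{\{a,b\}}J_{ab}(f_a-f_b)^2C(a,b).\label{variance}
\end{align}
If $f$ is the indicator of a finite set $S$ with $u\in S$ and $v\notin S$, Eqs.~(\ref{linear}) and (\ref{ward}) give Simon's inequality \cite{AS},
\begin{equation}
C(u,v)\le\frac12\sum_{a\in S,\,b\notin S}C(u,a)J_{ab}C(b,v).
\label{simon}
\end{equation}
For $S\ni0$ put $\varphi(S)=\frac12\sum_{a\in S,b\notin S}C(a)J_{ab}$. If $\varphi(S)<1$, we sum (\ref{simon}) over $v$ in a finite box, using translates of $S$. This bounds $\max_u\sum_vC(u,v)$ by $|S|/(1-\varphi(S))$, uniformly in the box. Hence $\chi=\infty$ forces $\varphi(S)\ge1$ for every finite $S\ni0$.

Assume from now on that $\chi=\infty$ at $(K_0,\alpha_0)$ and that the chain is not ordered at $(K_1,\alpha_1)$. By monotonicity we may take $K_0,\alpha_0>0$. All couplings below lie in $[K_0,K_1]\times[\alpha_0,\alpha_1]$. We write $A\lesssim B$ if $A\le\mathrm{const}\cdot B$, with a constant that depends only on this rectangle and on $K_\tau$. We shall use the time averages
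\[
\bar C(x,T)=\frac1T\sum_{\tau=0}^{T-1}C(x,\tau),\qquad Q(T)=T\,\bar C(0,T),
\]
and the smeared susceptibility
\[
\chi_{L,T}=\sum_vw_vC(v),\qquad w_{(x,\tau)}=\mathrm{e}^{-|x|/L-|\tau|/T}.
\]

For a lower bound, take $T=L\ge2$ and integrate the inequality $\varphi(\{w>r\})\ge1$ over $0<r<1$. This gives $2\le\sum_{a,b}C(a)J_{ab}(w_a-w_b)_+$. Since $(w_a-w_b)_+\le w_a\min(1,|a-b|/L)$, we obtain
\begin{equation}
\chi_{L,L}\gtrsim L/\ln L.
\label{lower}
\end{equation}

Upper bounds come from reflection positivity, which holds for the periodic action because $t^{-2}=\int_0^\infty\lambda\,\mathrm{e}^{-\lambda t}d\lambda$. On even periodic lattices, the infrared bound \cite{FILS} states that $\hat C(k,\omega)\le2/\epsilon(k,\omega)$ for $(k,\omega)\ne0$ in $[-\pi,\pi]^2$, where
\begin{align*}
\epsilon(k,\omega)={}&2K(1-\cos k)+2K_\tau(1-\cos\omega)\\
&+\pi\alpha|\omega|(1-|\omega|/2\pi)\;\gtrsim\;k^2+|\omega|.
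\end{align*}
By assumption, the zero mode $\langle|m|^2\rangle$ at $(K_1,\alpha_1)$ tends to zero along a sequence of lattices. As $N_\tau=N_x^2$, the remaining momentum sums converge to integrals. The periodic correlations at $(K_1,\alpha_1)$ dominate those in free boxes throughout the rectangle. Thus every finitely supported $g\ge0$ with $\hat g\ge0$ satisfies
\[
\sum_ug(u)C(u)\lesssim\int dk\,d\omega\,\frac{\hat g(k,\omega)}{k^2+|\omega|}.
\]
Choosing triangular functions on the two axes gives, for $L\ge2$ and $T\ge1$,
\begin{equation}
\sum_{|x|\le L}C(x,0)\lesssim\ln L,\qquad Q(T)\lesssim\sqrt T.
\label{infrared}
\end{equation}
By monotonicity it follows that, for $|x|,L\ge2$ and $\tau\ne0$,
\begin{equation}
C(x,0)\lesssim\frac{\ln|x|}{|x|},\quad C(0,\tau)\lesssim|\tau|^{-1/2},\quad\chi_{L,T}\lesssim T\ln L.
\label{upper}
\end{equation}
Bounds like (\ref{lower}) and (\ref{upper}) are familiar for isotropic long-range Ising models \cite{Panis}. On their own they are compatible with an extended critical phase.

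To go further we need the response of $\chi_{L,T}$ to the couplings. Set $u=0$ in Lemma 1, and let $E_{ab}$, $I_{ab}$ and $P_{ab}$ be the sums of $E$, $I$ and $P$ over $v$ with weights $w_v$. Put $h(a)=\sum_vw_vC(v-a)$. Since $w$ and $C$ are positive definite and $w_{v+a}\ge w_aw_v$,
\begin{equation}
w_a\,\chi_{L,T}\le h(a)\le\chi_{L,T}.
\label{hbound}
\end{equation}
We have $P_{ab}=C(a)h(b)+C(b)h(a)$. Lemma 1 and H\"older's inequality give
\begin{gather}
2|I_{ab}|\le P_{ab},\qquad4|I_{ab}|^3\le E_{ab}P_{ab}^2,\label{smeared1}\\
\{C(a)h(b)-C(b)h(a)\}^2\le2E_{ab}P_{ab}.\label{smeared2}
\end{gather}
Define
\[
\Delta_K=\sum_{\rm space}\frac{E_{ab}}{\chi_{L,T}},\qquad\Delta_\alpha=\sum_{\rm time}\frac{E_{ab}}{|a-b|^2\,\chi_{L,T}},
\]
where the sums run over the bonds in the two directions. In a finite box these are the derivatives of $\ln\chi_{L,T}$ with respect to $K$ and $\alpha$. By Fatou's lemma, the integral of either one over an interval is at most the corresponding increase of $\ln\chi_{L,T}$.

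The first step is to increase $K$ at fixed $\alpha=\alpha_0$. We show that for all sufficiently large integers $s$,
\begin{equation}
Q(s)>s^{1/10}\qquad\text{at }(K_1,\alpha_0).
\label{slow}
\end{equation}
Take $u=0$ and $f=w$ in Eq.~(\ref{ward}), multiply by $w_v$, and sum over $v$:
\[
\chi_{L,T}-\chi_{L/2,T/2}=\sum_{\{a,b\}}J_{ab}(w_a-w_b)I_{ab}.
\]
Let $a$ be the end of each bond that is nearer to the origin. Then $C(b)\le C(a)$, so $P_{ab}\le2\chi_{L,T}C(a)$. By the first inequality in (\ref{smeared1}), the temporal bonds contribute at most
\[
2\chi_{L,T}^2\sum_{t\ge1}j(t)\min(1,t/T)\lesssim\chi_{L,T}^2\frac{\ln T}{T}.
\]
By the second inequality and H\"older's inequality, the spatial bonds contribute at most
\[
\frac KL\sum_{\rm space}w_aE_{ab}^{1/3}\{\chi_{L,T}C(a)\}^{2/3}\lesssim\frac{\Delta_K^{1/3}\chi_{L,T}^{5/3}}{L}.
\]
Hence, for $T\ge2$,
\begin{equation}
1-\frac{\chi_{L/2,T/2}}{\chi_{L,T}}\lesssim\frac{(\Delta_K\chi_{L,T}^2)^{1/3}}{L}+\chi_{L,T}\frac{\ln T}{T}.
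\label{growth}
\end{equation}

Suppose that (\ref{slow}) fails for some large $s$. Then $Q(s)\le s^{1/10}$ for all $K\in[K_0,K_1]$. Let $L$ run through the powers of 2 between $s^{1/4}$ and $s^{1/2}$, and put $T=s^{1/5}L\le s$. Equation (\ref{lower}) and the bound $C(x,\tau)\le C(0,\tau)$ give
\[
L/\ln s\lesssim\chi_{L,T}\lesssim Ls^{1/10}.
\]
Over this range of $L$, the quantity $\chi_{L,T}$ therefore grows by a factor $\gtrsim s^{3/20}/\ln s$, in at most $\frac14\log_2s$ doublings. This factor exceeds $s^{1/8}$. So for each $K$ there is an $L$ with $\chi_{L,T}\ge\sqrt2\,\chi_{L/2,T/2}$.

The last term of (\ref{growth}) is $O(s^{-1/10}\ln s)$, so at that $L$ we must have
\[
\Delta_K\gtrsim L^3/\chi_{L,T}^2\gtrsim s^{1/20}.
\]
Summing over the $O(\ln s)$ values of $L$ and integrating over $K$ gives $s^{1/20}\lesssim(\ln s)^2$. This is false for large $s$, which proves (\ref{slow}).

The second step converts slow decay in time into correlations in space. It uses an inequality of Mermin--Wagner type \cite{Mermin}, applied to a pair of spins instead of the magnetization.

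\medskip\noindent
\textit{Lemma 2. For integers $T_1\ge1$ and $T_2\ge4T_1$,}
\begin{equation}
C(0,T_2)^2\ln\frac{T_2}{T_1}\lesssim\bar C(0,T_1)\sum_x\bar C(x,T_1)^2.
\label{mw}
\end{equation}

\noindent
\textit{Proof.} Let $F_x$ be the average of $\sin(\theta_{x,\tau}-\theta_{x,\tau'})$ over $0\le\tau<T_1$ and $T_2-T_1\le\tau'<T_2$, and let $F=\sum_{|x|\le M}F_x$. The upper bound in (\ref{linear}) gives $\langle F_xF_{x'}\rangle\le2\bar C(x-x',T_1)^2$, so
\[
\langle F^2\rangle\le2(2M+1)\sum_x\bar C(x,T_1)^2 .
\]
Put $D=\ln(T_2/2T_1)\ge\frac12\ln(T_2/T_1)$. Let $g(\tau)$ equal 1 for $|\tau|\le T_1$, equal 0 for $|\tau|\ge T_2/2$, and be linear in $\ln|\tau|$ in between. Take $f=g(\tau)$ for $|x|\le M$ and $f=0$ elsewhere. Then $\langle D_fF\rangle\ge(2M+1)C(0,T_2)$. By Eq.~(\ref{variance}), $\langle W^2\rangle=(2M+1)\mathcal{E}+O(T_2)$, where
\[
\mathcal{E}=\sum_{t\ge1}j(t)C(0,t)\sum_\tau\{g(\tau+t)-g(\tau)\}^2 .
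\]
Using $\langle D_fF\rangle^2\le\langle F^2\rangle\langle W^2\rangle$ and letting $M\to\infty$, we find
\[
C(0,T_2)^2\le2\,\mathcal{E}\sum_x\bar C(x,T_1)^2 .
\]

It remains to show that $\mathcal{E}\lesssim\bar C(0,T_1)/D$. The sum over $\tau$ is at most $t^2\sum_\tau\{g(\tau+1)-g(\tau)\}^2\lesssim t^2/(T_1D^2)$. The terms with $t\le T_1$ therefore contribute $\lesssim\bar C(0,T_1)/D^2$. For $t>T_1$ we use $C(0,t)\le\bar C(0,T_1)$ together with
\[
\sum_{\tau<\tau'}\frac{\{g(\tau)-g(\tau')\}^2}{(\tau-\tau')^2}\lesssim\frac1{D^2}\sum_{0\le\tau\le T_2/2}\frac1{\max(\tau,T_1)}\lesssim\frac1D .
\]
Here evenness of $g$ reduces the sum to $0\le\tau<\tau'$, and we used $\sum_{\tau'>\tau}\ln^2(\tau'/\tau)/(\tau'-\tau)^2\lesssim1/\tau$ for $\tau\ge1$. $\square$
\medskip

We apply Lemma 2 at $(K_1,\alpha_0)$. Let $T=2^p$ be large. For $p+2\le i<20p$ put
\[
r_i=C(0,2^i)/\bar C(0,2^i)\le1 .
\]
Then $Q(2^{i+1})\le(1+r_i)Q(2^i)$. Since $Q(4T)\le4T$, while $Q(T^{20})>T^2$ by (\ref{slow}), we get $\sum_ir_i\ge(p-2)\ln2$. The indices with $r_i<1/100$ contribute at most $0.19p$ to this sum. For large $p$, at least $p/3$ indices therefore have $r_i\ge1/100$.

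Sort these indices into groups according to the integer $n\in[0,20p]$ for which $2^{-n-1}<\bar C(0,2^i)\le2^{-n}$. Consider a group with $\nu_n\ge1$ members, of which $i'$ is the smallest and $i''$ the largest. Take $T_1=2^{i'-2}\ge T$ and $T_2=2^{i''}$. Then
\[
T_2/T_1\ge2^{\nu_n+1},\qquad C(0,T_2)\ge2^{-n}/200,
\]
and $\bar C(0,T_1)\le2^{2-n}$ because $Q$ is increasing. Lemma 2 and monotonicity give
\[
\nu_n\lesssim2^n\sum_x\min\{\bar C(x,T),\,2^{2-n}\}^2 .
\]
Now sum over $n$. By (\ref{upper}), the columns with $|x|>T^{21}$ contribute $O(T^{-1}\ln^2T)$ in total. For the other columns we use $\sum_n2^n\min(y,2^{2-n})^2\lesssim y$. Since $\sum_n\nu_n\ge p/3$, the result is
\begin{equation}
\sum_{|x|\le T^{21}}\bar C(x,T)\gtrsim\ln T\qquad\text{at }(K_1,\alpha_0).
\label{mass}
\end{equation}
From now on let $K=K_1$ and $L=T^{21}$. Equations (\ref{mass}) and (\ref{upper}) show that
\begin{equation}
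T\ln T\lesssim\chi_{L,T}\lesssim T\ln T
\label{window}
\end{equation}
for all $\alpha\in[\alpha_0,\alpha_1]$. Equation (\ref{mass}) also shows that $\sum_{x=1}^XC(x,0)\gtrsim\ln X$ for all large $X$, uniformly in these $\alpha$.

The last step is to increase $\alpha$. For sites $a=(x,\tau)$ with $|x|\le L$ and $0\le\tau\le T$, put
\[
\rho_a=\{C(a)\chi_{L,T}/h(a)\}^{1/2}.
\]
By (\ref{hbound}), $h(a)\ge\mathrm{e}^{-2}\chi_{L,T}$ and $\sqrt{C(a)}\le\rho_a\le\mathrm{e}\sqrt{C(a)}$. For two such sites, (\ref{smeared2}) becomes
\[
E_{ab}\ge\frac{h(a)h(b)}{2\chi_{L,T}}\,\frac{(\rho_a^2-\rho_b^2)^2}{\rho_a^2+\rho_b^2}\ge\frac{\chi_{L,T}}{2\mathrm{e}^4}(\rho_a-\rho_b)^2 .
\]
Therefore
\begin{equation}
\Delta_\alpha\gtrsim\sum_{|x|\le L}\;\sum_{0\le\tau<\tau'\le T}\frac{(\rho_{x,\tau}-\rho_{x,\tau'})^2}{(\tau-\tau')^2}.
\label{fisher}
\end{equation}

Fix a column with $x_0\le x\le T^{1/6}$ and $C(x,0)\ge x^{-2}$, where $x_0$ is a large constant. Let $\bar\rho_i$ be the average of $\rho_{x,\tau}$ over the block $2^i\le\tau<2^{i+1}$, and let $\bar\rho_{-1}=\rho_{x,0}$. Choose $q$ with $x^5\le2^q<2x^5$. By (\ref{upper}), $\bar\rho_q\lesssim x^{-5/4}$, so $\bar\rho_q\le\frac12\sqrt{C(x,0)}$ if $x_0$ is large enough. On the other hand, $\bar\rho_{-1}\ge\sqrt{C(x,0)}$.

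The pairs $\tau,\tau'$ in two consecutive blocks contribute at least $(\bar\rho_i-\bar\rho_{i+1})^2/8$ to the sum in (\ref{fisher}). By the Cauchy--Schwarz inequality, the whole column contributes at least
\[
\frac{(\bar\rho_{-1}-\bar\rho_q)^2}{8(q+1)}\gtrsim\frac{C(x,0)}{\ln x}.
\]
The sum of $C(x,0)$ over the omitted columns, those with $1\le x<x_0$ or $C(x,0)<x^{-2}$, is bounded. Summation by parts and $\sum_{x=1}^XC(x,0)\gtrsim\ln X$ then give
\[
\Delta_\alpha\gtrsim\sum_{2\le x\le T^{1/6}}\frac{C(x,0)}{\ln x}-O(1)\gtrsim\ln\ln T
\]
for large $T$, uniformly in $\alpha$. Integrating from $\alpha_0$ to $\alpha_1$ shows that $\chi_{L,T}(\alpha_1)/\chi_{L,T}(\alpha_0)\to\infty$ as $T\to\infty$. This contradicts (\ref{window}) and proves the theorem. $\square$

It remains to check the first inequality in (\ref{boundary}) and the limit (\ref{endpoint}). Lieb and Rivasseau \cite{LR} showed that the factor $C(u,a)$ in (\ref{simon}) may be computed in the system restricted to $S$. If $\chi<\infty$, then $\varphi(S)<1$ for a large box $S$, by dominated convergence. The restricted version of $\varphi(S)$ is no larger, and it depends continuously on the couplings. It therefore stays below 1 for nearby $(K,\alpha)$ and on large periodic lattices.

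Hence the disordered phase is open, and in it $\langle|m|^2\rangle\to0$. The second fact gives $K_c\le K_m$. The first gives $K_c(\alpha)\to K_c(0)$ as $\alpha\downarrow0$, which together with (\ref{boundary}) proves (\ref{endpoint}). Moreover $K_m(\alpha)$ is finite for every $\alpha>0$. Indeed, the infrared bound gives $1\le\liminf\langle|m|^2\rangle+2\int dk\,d\omega/(4\pi^2\epsilon)$, and the integral vanishes as $K\to\infty$.

We close by comparing with earlier work. The line in Ref.~\citen{WTS} was located from Binder cumulants at $K_\tau=0.1$, using a scaling form for a single critical point. The theorem shows, for every $K_\tau$, that the divergence of the susceptibility and the onset of order take place on one curve. They coincide exactly along any path on which both $K$ and $\alpha$ increase strictly. The proof does not exclude vertical segments of this curve, and it does not determine the critical exponents.

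The ordering of the BKT phase by weak dissipation was predicted by bosonization \cite{bosonization}. It follows directly from (\ref{infrared}) wherever the undamped correlations are known to decay with an exponent below 1, as with the value $1/4$ recently announced for the isotropic BKT point \cite{OpenAI}. The present argument needs no such input, and it applies to the entire phase boundary.

\end{document}
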